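\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cal}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniformly distributed hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C40, 28A75, 53C22, 49Q15}

\begin{abstract}
We prove that a compact connected hypersurface of a round sphere carries a uniformly distributed measure if and only if it is isoparametric. This classifies the compact uniformly distributed submanifolds of codimension two in Euclidean spaces, and those of codimension one in complex and quaternionic projective spaces. We also construct an infinite family of singular examples, and remove all regularity assumptions in spheres of dimension at most four.
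\end{abstract}

\keywords{Uniformly distributed measure, isoparametric hypersurface, Kowalski--Preiss cone, double normal, Clifford system.}

\maketitle

\section{Introduction}

Uniformly distributed measures are basic objects of geometric measure theory, where they appear as blow-ups in the proof of Preiss's rectifiability theorem~\cite{Pr}. A nonzero Radon measure $\mu$ on a Riemannian manifold is called \emph{uniformly distributed} if $\mu(B(x,r))=\mu(B(y,r))$ for all $r>0$ and all $x$, $y$ in the support of $\mu$. The invariant measure on a closed orbit of a group of isometries has this property. The classification problem asks which other examples there are.

Christensen~\cite{Ch} showed that, in a Euclidean space, a compactly supported example is contained in a round sphere. Kirchheim and Preiss~\cite{KiP} proved that the support is always a real analytic variety, and that $\mu$ is a multiple of the Hausdorff measure $\cal{H}^k$ restricted to it, for some integer $k$. We may therefore speak of \emph{uniformly distributed sets} of dimension $k$. They also classified the examples in $\R$ and the compact examples in $\R^2$. Laurain and Petrache~\cite{LP} proved that the connected examples of dimension one are homogeneous, whereas discrete examples need not be~\cite{PTS}.

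In higher dimensions, most results concern the special case $\mu(B(x,r))=cr^k$. Kowalski and Preiss~\cite{KoP} solved this case in codimension one: besides hyperplanes, one only finds the cones
\[
C^n=\{x\in\R^{n+1}:q(x)=0\},\qquad q(x)=x_1^2+x_2^2+x_3^2-x_4^2,\qquad n\geq 3.
\]
Nimer~\cite{Ni} constructed further $3$-dimensional cones of higher codimension.

In this paper we make no assumption on the function $r\mapsto\mu(B(x,r))$. By Christensen's result, the first nontrivial case of the problem for compact sets is that of codimension two, that is, the case of hypersurfaces of the unit sphere $S^{n+1}$.

Recall that a hypersurface of $S^{n+1}$ is \emph{isoparametric} if its principal curvatures are constant. The compact connected ones are the regular level sets of the Cartan--M\"unzner functions $f$. For each such $f$ and each $j\geq 0$ there is a polynomial $p_j$ of degree $j$, unique up to a factor, such that $p_j(f)$ is a spherical harmonic (see \S\ref{subsec:isoparametric}). Isoparametric hypersurfaces have been characterized by an overdetermined heat equation by Savo~\cite{Sa}. We show that they are also characterized by the areas that they cut from balls.

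\begin{maintheorem}
Let $f$ be a Cartan--M\"unzner function on $S^{n+1}$, $n\geq 1$, and let $M$ be a finite union of regular level sets of $f$. Assume that, for each $j$, the function $p_j(f)$ either is constant on $M$ or has integral zero over $M$. Then $M$ is uniformly distributed.

Conversely, every compact embedded $C^1$ hypersurface of $S^{n+1}$ that is uniformly distributed is obtained in this way.

In particular, a compact connected embedded $C^1$ hypersurface of $S^{n+1}$ is uniformly distributed if and only if it is isoparametric.
\end{maintheorem}

The first part is elementary, and the content of the theorem is the converse. It has the following immediate consequence.

\begin{corollary}\label{cor:Euclidean}
A compact connected embedded $C^1$ submanifold of codimension two in $\R^{n+2}$, $n\geq 1$, is uniformly distributed if and only if it is an isoparametric hypersurface of a round sphere.
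\end{corollary}

Thus, the problem reduces to the classification of isoparametric hypersurfaces, for which we refer to~\cite{CR} and~\cite{Chi}. The list includes the inhomogeneous hypersurfaces of Ferus, Karcher and M\"unzner~\cite{FKM}.

In a general Riemannian manifold, a hypersurface is called isoparametric if it and its nearby parallel hypersurfaces have constant mean curvature. With this definition we have:

\begin{corollary}\label{cor:projective}
The area measure of a smooth compact connected embedded real hypersurface of a complex or quaternionic projective space is uniformly distributed if and only if the hypersurface is isoparametric.
\end{corollary}

Such hypersurfaces need not have constant principal curvatures; see~\cite{DV}.

We also study singular examples. The regularity assumption in the Main Theorem cannot be dropped, because the link $K^n=C^{n+1}\cap S^{n+1}$ of the Kowalski--Preiss cone is uniformly distributed, and it is singular for $n\geq 3$. We will see that every singular point of a uniformly distributed hypersurface has a Kowalski--Preiss tangent cone. One might expect the links $K^n$ to be the only singular examples, but this is false.

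\begin{theorem}\label{th:examples}
For every $k\geq 1$, the quartic
\[
M_k=\Bigl\{(a,b)\in S^{8k-1}\subset\HH^k\times\HH^k:\ \bigl|\re\textstyle\sum_i a_i\bar b_i\bigr|=\bigl|\im\sum_i a_i\bar b_i\bigr|\Bigr\}
\]
is a singular uniformly distributed hypersurface of $S^{8k-1}$. It is not congruent to $K^{8k-2}$.
\end{theorem}

We do not classify the singular examples when $n\geq 4$. In lower dimensions, however, there is only one.

\begin{theorem}\label{th:low}
Let $M\subset S^{n+1}$ be a uniformly distributed set of dimension $n$, with $1\leq n\leq 3$. Then either $M$ is one of the hypersurfaces in the Main Theorem, or $n=3$ and $M$ is congruent to $K^3$.
\end{theorem}

Together with~\cite{LP}, this settles the compact connected case of the problem in $\R^4$.

\begin{corollary}\label{cor:R4}
The compact connected uniformly distributed subsets of $\R^4$ are the points, the closed curves with constant curvatures, the round $2$-spheres, the orthogonal products of two circles, and the round $3$-spheres.
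\end{corollary}

Our proof of the Main Theorem is global, and does not use the expansion of the area of small balls. We first show that $M$ is algebraic, and that each normal geodesic meets it in as many real points as its degree allows. Next we prove that the normal geodesics are permuted by reflection in $M$, and a topological argument then forces all these intersections to be orthogonal. Finally, a residue formula shows that the principal curvatures are constant.

Several ideas come from other contexts. Complex points were used by Bourgain and Rudnick~\cite{BR} to study nodal sets shared by many eigenfunctions. The cancellation of singularities at mirror points is familiar from the work of Agranovsky and Quinto~\cite{AQ}. One step of the topological argument is modeled on the construction of the Spivak fibration~\cite{Br}, and the residue formula is a version of the Reiss relation~\cite{GH}. Theorem~\ref{th:examples} adapts Radeschi's composition of foliations with Clifford systems~\cite{Ra}.

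The plan of the paper is the following. Section~\ref{sec:preliminaries} contains the algebraic preliminaries and the description of singular points. In Section~\ref{sec:geodesics} we study normal geodesics. The Main Theorem is proved in Section~\ref{sec:smooth}: the examples are treated in \S\ref{subsec:construction}, and the converse in \S\ref{subsec:double} and \S\ref{subsec:curvatures}. Section~\ref{sec:singular} contains the proofs of Theorems~\ref{th:examples} and~\ref{th:low}, and Section~\ref{sec:applications} those of the corollaries.

\section{Preliminaries}\label{sec:preliminaries}

We write $S=S^{n+1}\subset\R^{n+2}$, and denote by $d$, $\nabla$, $\Hess$ and $\Delta$ the distance, gradient, Hessian and Laplacian of $S$. The inner product of $\R^{n+2}$ is extended to $\C^{n+2}$ as a complex bilinear form.

\subsection{Uniformly distributed measures}\label{subsec:measures}

Let $\mu$ be a finite measure on $S$ with support $M$. For a bounded Borel function $\phi$ on $[-1,1]$ we put
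\[
U_\phi(x)=\int\phi(\langle x,y\rangle)\,d\mu(y).
\]
Then $\mu$ is uniformly distributed if and only if the image of $\mu$ under $\langle x,\cdot\,\rangle$ is the same for all $x\in M$. Equivalently, each $U_\phi$ takes a constant value $c_\phi$ on $M$. It suffices to check this for polynomials $\phi$. If $\phi$ is the zonal kernel of degree $k$, then $U_\phi$ is the component $\mu_k$ of $\mu$ in the space of spherical harmonics of degree $k$. Hence,
\begin{equation}\label{eq:criterion}
\mu\text{ is uniformly distributed}\iff\text{every $\mu_k$ is constant on $M$}.
\end{equation}

By a \emph{uniformly distributed hypersurface} we mean a uniformly distributed set $M\subset S$ of dimension $n\geq 1$, possibly singular. We normalize its measure $\mu$ to be the restriction of $\cal{H}^n$. Let $\cal{A}=\R[x_1,\dots,x_{n+2}]/(|x|^2-1)$ be the ring of polynomial functions on $S$. The degree of an element of $\cal{A}$ is the least degree of a polynomial representing it. Degrees are additive, because the associated graded ring $\R[x_1,\dots,x_{n+2}]/(|x|^2)$ is a domain.

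\begin{proposition}\label{prop:algebraic}
Let $M$ be a uniformly distributed hypersurface. Then the ideal of $M$ in $\cal{A}$ is generated by one element $P$. We have $M=\{x\in S:P(x)=0\}$, and $\nabla P\neq 0$ on $M$ outside an algebraic set of dimension less than $n$.
\end{proposition}

\begin{proof}
Suppose that $x\in S$ satisfies $U_\phi(x)=c_\phi$ for all polynomials $\phi$. Then the image of $\mu$ under $\langle x,\cdot\,\rangle$ is the same as for the points of $M$. Its support therefore contains $1$, and so $x\in M$. Thus, $M$ is an algebraic set.

Every nonempty open subset of $M$ has positive and finite $\cal{H}^n$-measure, so all irreducible components of $M$ have dimension $n$. Hence, the ideal of $M$ is an intersection of primes of height one. It is principal because $\cal{A}$ is factorial~\cite{Sw}. The last claim is the usual bound for the dimension of the singular locus~\cite[\S3.3]{BCR}.
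\end{proof}

We denote by $m$ the degree of $P$, and represent $P$ by a polynomial of degree $m$. If $\phi$ is a real polynomial of degree $k$, then
\begin{equation}\label{eq:division}
U_\phi-c_\phi=PQ\quad\text{in }\cal{A},\qquad\text{with }\deg Q\leq k-m\text{ or }Q=0.
\end{equation}

A point $x\in M$ is \emph{regular} if $\nabla P(x)\neq 0$, and \emph{singular} otherwise. Regular points are dense in $M$. Evaluating at one of them, we see that $\mu(B(x,r))/r^n$ tends to the volume $\omega_n$ of the unit ball of $\R^n$ as $r\to 0$.

We will use the theorem of Kowalski and Preiss~\cite{KoP} in the following form. A nonzero measure $\nu$ on $\R^{n+1}$ satisfies $\nu(B(x,r))=\omega_nr^n$ for all $r>0$ and all $x$ in its support if and only if it is the restriction of $\cal{H}^n$ to a hyperplane or, for $n\geq 3$, to a set congruent to $C^n$.

\begin{proposition}\label{prop:singular}
Let $x_0$ be a singular point of a uniformly distributed hypersurface $M$. Then $n\geq 3$, and in suitable orthonormal coordinates of $T_{x_0}S$ the form $\Hess P(x_0)$ is a nonzero multiple of $q$, and the tangent cone of $M$ is $C^n$. In particular, if $M$ is an embedded $C^1$ hypersurface, then all its points are regular and $M$ is real analytic.
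\end{proposition}

\begin{proof}
Since $\mu$ is not a multiple of the volume measure of $S$, there is $k\geq 1$ with $\mu_k\neq 0$. The constant value $c$ of $\mu_k$ on $M$ is positive, because $\int\mu_k\,d\mu=\|\mu_k\|^2_{L^2}$. Write $\mu_k-c=PQ$. At $x_0$ we get $Q\,\Delta P=\Delta\mu_k=-k(k+n)c\neq 0$. Hence, $h=\Hess P(x_0)$ is not zero.

We use the orthogonal projection onto $T_{x_0}S$ as a chart, with coordinates $(v_1,v')\in\R\times\R^n$. Let $\nu$ be a limit of dilations of $\mu$ at $x_0$. Its support is the limit of the corresponding dilations of $M$, and so it is contained in $\{h=0\}$. Moreover, $\nu$ satisfies the hypothesis of the theorem of Kowalski and Preiss. If its support is congruent to $C^n$, then $h$ is a multiple of $q$ and we are done.

Assume then that $\nu$ is the restriction of $\cal{H}^n$ to $\{v_1=0\}$. We have $h=v_1\lambda$ for some linear form $\lambda$. If $\lambda$ is not proportional to $v_1$, then $h$ changes sign across $\{\lambda=0\}$. This hyperplane would lie in the support of $\nu$, which is impossible. So we may assume that $h=v_1^2$.

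Now $P$ is strictly convex in $v_1$ near $x_0$, and its minimum $\psi(v')$ with respect to $v_1$ is analytic. We have $\psi\not\equiv 0$, since otherwise all points of $M$ near $x_0$ would be singular. Let $\psi_0$ be the lowest nonzero homogeneous term of $\psi$. If $\psi_0$ is positive somewhere, then $\nu$ vanishes over a nonempty open subset of $\{v_1=0\}$. Otherwise $\psi_0<0$ almost everywhere. As $M$ has two sheets over $\{\psi<0\}$, the measure $\nu$ then has density at least $2$. Both cases are contradictory.
\end{proof}

\subsection{Isoparametric hypersurfaces}\label{subsec:isoparametric}

By M\"unzner's theorem (see~\cite{Mu} and~\cite[Chapter~3]{CR}), a compact connected isoparametric hypersurface of $S$ with $g$ distinct principal curvatures is a regular level set of a polynomial $f$ of degree $g$ such that
\[
|\nabla f|^2=g^2(1-f^2),\qquad\Delta f=-g(g+n)f+\text{const}.
\]
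This is its \emph{Cartan--M\"unzner function}. The regular level sets of $f$ are connected and isoparametric, and they are the hypersurfaces parallel to the given one.

These equations imply that $\Delta f^j+jg(jg+n)f^j$ is a polynomial in $f$ of degree less than $j$. Therefore, there is a polynomial $p_j$ of degree $j$, unique up to a factor, such that $p_j(f)$ is a spherical harmonic of degree $jg$; cf.~\cite{PS}.

\section{Normal geodesics of a uniformly distributed hypersurface}\label{sec:geodesics}

Let $M$ be a uniformly distributed hypersurface. A \emph{normal geodesic} is a curve $\gamma(t)=\cos t\,x+\sin t\,\xi$, where $x$ is a regular point of $M$ and $\xi$ is a unit normal vector at $x$. Then $F_\gamma=P\circ\gamma$ is a real trigonometric polynomial of degree at most $m$. In the next result $M$ may have singular points.

\begin{proposition}\label{prop:real}
For every normal geodesic $\gamma$, the degree of $F_\gamma$ is exactly $m$, and all its zeros in $\C$ are real.
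\end{proposition}

\begin{proof}
Put $y_1=\langle x,y\rangle$ and $y_2=\langle\xi,y\rangle$. For $\alpha,\beta\in\R$ and $\lambda>0$ consider
\[
I(\lambda)=\int\exp\bigl(\lambda(1+i\alpha)(y_1-1)+i\lambda\beta y_2\bigr)\,d\mu(y).
\]
The contribution from outside any neighborhood of $x$ is exponentially small. Near $x$, write $M$ as a graph over $v\in T_xM$. Then $y_1=1-\frac12|v|^2+O(|v|^3)$ and $y_2=\frac12\langle Av,v\rangle+O(|v|^3)$, where $A$ is the shape operator at $x$. By rescaling and dominated convergence,
\begin{equation}\label{eq:Laplace}
\lim_{\lambda\to\infty}\lambda^{n/2}I(\lambda)=\int_{T_xM}\exp\Bigl(-\frac{1+i\alpha}{2}|v|^2+\frac{i\beta}{2}\langle Av,v\rangle\Bigr)dv\neq 0.
\end{equation}

Assume that $\deg F_\gamma<m$. Restrict~\eqref{eq:division} to $\gamma$, with $\phi(s)=s^k$, and compare the coefficients of $e^{-ikt}$. We get $\int(y_1+iy_2)^k\,d\mu=0$ for all $k\geq 1$. For $\alpha=0$ and $\beta=1$ this gives $I(\lambda)=e^{-\lambda}\mu(S)$, which contradicts~\eqref{eq:Laplace}.

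Assume now that $F_\gamma(\tau)=0$ for some $\tau\in\C\setminus\R$. The point $z=\gamma(\tau)$ satisfies $\langle z,z\rangle=1$ and $P(z)=0$. By~\eqref{eq:division},
\begin{equation}\label{eq:complex}
\int\phi(\langle z,y\rangle)\,d\mu(y)=\int\phi(\langle x,y\rangle)\,d\mu(y)
\end{equation}
for every polynomial $\phi$, and hence for every entire function $\phi$.

The map $(y_1,y_2)\mapsto y_1\cos\tau+y_2\sin\tau$ is a real linear isomorphism from $\R^2$ onto $\C$. It takes the unit circle to the ellipse $\{\cos(\tau-s):s\in\R\}$, whose foci are $\pm1$. Choose $a\in\C$ such that $\re\bigl(a(y_1\cos\tau+y_2\sin\tau)\bigr)=y_1$, and write $a\cos\tau=1+i\alpha$ and $a\sin\tau=i\beta$. Since $\pm1$ lie inside the ellipse, we have $|\re a|<1$. Take $\phi(w)=\exp(\lambda a(w-\cos\tau))$ in~\eqref{eq:complex}. The left-hand side is $I(\lambda)$, while the modulus of the right-hand side is at most $\mu(S)e^{-\lambda(1-|\re a|)}$. This contradicts~\eqref{eq:Laplace} again.
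\end{proof}

For the rest of this section we assume that $M$ has no singular points. Given a unit speed geodesic $\gamma$ with $\gamma(t_0)\in M$, its \emph{mirror} at $t_0$ is the geodesic $\gamma^*$ such that $\gamma^*(t_0)=\gamma(t_0)$ and $\dot\gamma^*(t_0)$ is the reflection of $\dot\gamma(t_0)$ in the tangent hyperplane of $M$.

\begin{proposition}\label{prop:mirror}
Let $\gamma$ be a normal geodesic with $\gamma(t_0)\in M$. Then $\gamma$ is transversal to $M$ at $t_0$. If it is not orthogonal to $M$ at $t_0$, then its mirror at $t_0$ is a normal geodesic.
\end{proposition}

\begin{proof}
If $M$ contains a pair of antipodal points, then $-1$ lies in the support of the image of $\mu$ under $\langle x,\cdot\,\rangle$ for every $x\in M$, and so $M=-M$. Hence, $\gamma$ is orthogonal to $M$ at $t_0$ whenever $t_0\in\pi\Z$. By periodicity, and reversing $\gamma$ if necessary, we may assume that $0<t_0<\pi$.

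Put $x_0=\gamma(t_0)$ and $y_0=\gamma(0)$, and let $p$ be the component of $\dot\gamma(t_0)$ tangent to $M$. Suppose that the statement fails. Then $p\neq 0$, and either $\gamma^*=\gamma$ or $\gamma^*$ is not normal. In both cases, $\gamma$ is the only normal geodesic that reaches $x_0$ at time $t_0$ with tangential velocity $p$.

Let $\varphi$ be a real analytic function on a neighborhood of $x_0$ in $M$, with gradient $p$ at $x_0$. Consider the function $\Phi(x,y)=d(x,y)-\varphi(x)$ on $M\times M$. By the first variation formula, $(x_0,y_0)$ is the only critical point of $\Phi$ with $x=x_0$ and $d(x,y)=t_0$.

The Hessian of $\Phi$ at this point has the form
\[
\begin{pmatrix}H_1-B&L\\ L^t&H_2\end{pmatrix},
\]
where $B$ is the Hessian of $\varphi$, which we are free to prescribe. Let $W$ be the orthogonal complement in $\R^{n+2}$ of the plane containing $\gamma$, so that $T_{y_0}M=W$. The mixed block is the bilinear form $-\langle v,w\rangle/\sin t_0$, for $v\in T_{x_0}M$ and $w\in W$. Its rank is at least $n-1$.

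If we substitute $B=i\,\mathrm{Id}$, then a vector $(v,w)$ in the kernel of the matrix above satisfies $v=0$, as one sees from the imaginary part of the associated Hermitian expression. It then satisfies $Lw=0$, so the kernel has dimension at most one. Thus, some minor of order $2n-1$ is a nonzero polynomial in $B$. We fix a real $B$ for which it does not vanish.

By the Morse lemma with parameters, there are analytic coordinates $(u,s)\in\R^{2n-1}\times\R$ centered at $(x_0,y_0)$ in which
\[
\Phi=\text{const}+Q(u)+h(s).
\]
Here $Q$ is a nondegenerate quadratic form, and either $h=0$ or $h=\pm s^k$ with $k\geq 2$. Let $\eta\geq 0$ be a cutoff function supported in this chart and equal to $1$ near the origin. Choose cutoff functions $a\geq 0$ on $M$ and $b\geq 0$ on $\R$, with $a(x_0)=b(t_0)=1$. By compactness, if their supports are small enough, then $\Phi$ has no critical points on the support of $(1-\eta)\,a(x)\,b(d(x,y))$. We may also assume that $\varphi$ has no critical points on the support of $a$. Put
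\[
J(\lambda)=\int_M\int_Me^{i\lambda\Phi(x,y)}\,a(x)\,b(d(x,y))\,d\mu(y)\,d\mu(x).
\]

By stationary phase in $u$ (see~\cite[\S7.7]{Ho}),
\[
|J(\lambda)|=c\,\lambda^{-(2n-1)/2}\Bigl|\int e^{i\lambda h(s)}\chi(s)\,ds+O(\lambda^{-1})\Bigr|,
\]
where $c>0$, and $\chi\geq 0$ is smooth and compactly supported with $\chi(0)>0$. The last integral is a positive constant if $h=0$. Otherwise it is asymptotic to $\lambda^{-1/k}\chi(0)\int_\R e^{\pm is^k}ds$, and this constant is not zero. So $J$ is not rapidly decreasing.

On the other hand, $M$ is uniformly distributed. Thus $\int_Me^{i\lambda d(x,y)}b(d(x,y))\,d\mu(y)$ is a bounded function $c(\lambda)$ that does not depend on $x$. It follows that
\[
J(\lambda)=c(\lambda)\int_Me^{-i\lambda\varphi}a\,d\mu,
\]
which is rapidly decreasing. This contradiction finishes the proof.
\end{proof}

We identify the set of normal geodesics with the unit normal bundle $\cal{N}$ of $M$, which is a compact analytic $n$-manifold. By Propositions~\ref{prop:real} and~\ref{prop:mirror}, each $F_\gamma$ has exactly $2m$ zeros modulo $2\pi$, all of them real and simple. Hence, the times at which $\gamma$ meets $M$ are given by analytic functions $t_j\colon\cal{N}\to\R$, $j\in\Z$, with
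\begin{equation}\label{eq:times}
t_0=0,\qquad t_j<t_{j+1},\qquad t_{j+2m}=t_j+2\pi.
\end{equation}

\section{Smooth uniformly distributed hypersurfaces}\label{sec:smooth}

In this section we prove the Main Theorem.

\subsection{Construction}\label{subsec:construction}

Let $M$ be a finite union of regular level sets of a Cartan--M\"unzner function $f$, and let $\mu$ be its area measure. Since $|\nabla f|$ is a function of $f$, the coarea formula shows that $\mu$ is a weak limit of measures $\psi(f)\,d\mathrm{vol}$ with $\psi$ bounded. Each $\psi(f)$ lies in the closed subspace of $L^2(S)$ that has the orthogonal basis $\{p_j(f)\}$. Therefore, $\mu_k=0$ unless $g$ divides $k$, and
\[
\mu_{jg}=\frac{\int_Mp_j(f)\,d\mu}{\|p_j(f)\|^2_{L^2}}\;p_j(f).
\]
By~\eqref{eq:criterion}, $M$ is uniformly distributed if and only if the condition in the Main Theorem holds. The condition is automatic for a single level set.

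This proves the first part of the Main Theorem. It remains to show that a uniformly distributed embedded $C^1$ hypersurface $M$ is a union of parallel isoparametric hypersurfaces. We fix such an $M$ for the rest of the section. It has no singular points by Proposition~\ref{prop:singular}.

\subsection{Double normals}\label{subsec:double}

A \emph{sheet} is a pair $\sigma=(\cal{C},j)$, where $\cal{C}$ is a connected component of $\cal{N}$ and $j\geq 1$. We regard it as the family of segments $\gamma|_{[0,t_j(\gamma)]}$ with $\gamma\in\cal{C}$. Such a segment is a \emph{double normal} if it is also orthogonal to $M$ at its endpoint. We say that $\sigma$ is \emph{orthogonal} if all its segments are double normals, and \emph{oblique} otherwise. By analyticity, the double normals are nowhere dense in an oblique sheet.

\begin{proposition}\label{prop:lengths}
All double normals in an oblique sheet have the same length.
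\end{proposition}

\begin{proof}
We define two operations on sheets. Let $\sigma=(\cal{C},j)$ be oblique. The mirror $\gamma^*$ of $\gamma\in\cal{C}$ at $t_j(\gamma)$ depends continuously on $\gamma$. By Proposition~\ref{prop:mirror} it is normal for a dense set of $\gamma$, and hence for all $\gamma\in\cal{C}$. So all these mirrors lie in one component $\cal{C}^*$ of $\cal{N}$. By~\eqref{eq:times} and continuity, $t_j(\gamma)=t_{j^*}(\gamma^*)$ for an index $j^*$ that does not depend on $\gamma$. The sheet $\sigma^*=(\cal{C}^*,j^*)$ is oblique.

Next, for $\gamma\in\cal{C}$, consider the normal geodesic that starts at $\gamma(t_j)$ and points to the side of $M$ from which $\gamma$ arrives. By transversality, these geodesics lie in one component $\bar{\cal{C}}$ of $\cal{N}$. We put $\bar\sigma=(\bar{\cal{C}},j)$. Then the reverse of any double normal in $\sigma$ belongs to $\bar\sigma$.

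If the oblique sheet $\sigma$ contains a double normal, then $\bar\sigma$ is oblique too. Indeed, otherwise reversing segments would define a continuous injection $\bar{\cal{C}}\to\cal{N}$ whose image meets $\cal{C}$. By invariance of domain the image would be $\cal{C}$, and $\sigma$ would be orthogonal.

Now let $\gamma|_{[0,\ell]}$ be a double normal in the oblique sheet $\sigma_1=\sigma$. Its mirror is $t\mapsto\gamma(2\ell-t)$. Hence $\gamma|_{[\ell,2\ell]}$ is, after a shift of the parameter, a double normal in the oblique sheet $\sigma_2=\overline{\sigma_1^*}$. By induction, $\gamma|_{[(k-1)\ell,k\ell]}$ is a double normal in the oblique sheet $\sigma_k=\overline{\sigma_{k-1}^*}$.

The sheets $\sigma_k=(\cal{C}_k,j_k)$ depend only on $\sigma$. With $J_k=j_1+\dots+j_k$ we have $k\ell=t_{J_k}(\gamma)$. If $\gamma'|_{[0,\ell']}$ is another double normal in $\sigma$, then~\eqref{eq:times} gives
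\[
k|\ell-\ell'|=|t_{J_k}(\gamma)-t_{J_k}(\gamma')|<2\pi
\]
for all $k$. Therefore $\ell=\ell'$.
\end{proof}

The next step is topological. All local systems below consist of finite-dimensional vector spaces over $\Q$.

\begin{proposition}\label{prop:fibre}
Let $\Omega$ be a compact connected oriented $(n+1)$-manifold with nonempty boundary, and let $Y$ be the homotopy fiber of the inclusion $\partial\Omega\to\Omega$. If $H_*(Y;\Q)$ is finite-dimensional, then $\tilde H_r(Y;\Q)\neq 0$ for exactly one $r$.
\end{proposition}

\begin{proof}
Let $\cal{V}_r$ be the local system on $\Omega$ with fiber $\tilde H_r(Y;\Q)$. For every local system $\cal{L}$ we have the relative Serre spectral sequence
\[
E^2_{p,r}=H_p(\Omega;\cal{V}_r\otimes\cal{L})\Longrightarrow H_{p+r+1}(\Omega,\partial\Omega;\cal{L}).
\]
Since $H_{n+1}(\Omega,\partial\Omega;\Q)\neq 0$, some $\cal{V}_r$ is nonzero. Let $r_0$ and $r_1$ be the least and the greatest such $r$. Let $D$ be the greatest integer such that $H_D(\Omega;\cal{L}_0)\neq 0$ for some local system $\cal{L}_0$. Note that the trivial system is a direct summand of $\cal{V}\otimes\cal{V}^*$ whenever $\cal{V}\neq 0$.

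For $\cal{L}=\cal{V}_{r_1}^*\otimes\cal{L}_0$, the corner term $E^2_{D,r_1}$ is nonzero and survives. So $D+r_1+1\leq n+1$. For $\cal{L}=\cal{V}_{r_0}^*$, the corner term $E^2_{0,r_0}$ is nonzero and survives. By Lefschetz duality, $H^{n-r_0}(\Omega;\cal{L})\neq 0$. Then $H_{n-r_0}(\Omega;\cal{L}^*)\neq 0$, and so $n-r_0\leq D$. Altogether, $r_1\leq n-D\leq r_0$.
\end{proof}

\begin{proposition}\label{prop:orthogonal}
Every normal geodesic is orthogonal to $M$ at all its intersections with $M$. The functions $t_j$ are locally constant on $\cal{N}$.
\end{proposition}

\begin{proof}
It suffices to prove that every sheet $(\cal{C},1)$ is orthogonal. Indeed, the first claim then follows by induction, and the second one by the first variation formula.

Let $M_0$ be the component of $M$ on which the geodesics of $\cal{C}$ start. Let $\Omega$ be the closure of the component of $S\setminus M$ into which they point. We call \emph{chords} the segments $\gamma|_{[0,t_1(\gamma)]}$, $\gamma\in\cal{N}$, that are contained in $\Omega$. Chords have length less than $2\pi$. By transversality and compactness, the normal component of their final velocity is at least some $c>0$.

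We first enlarge $\Omega$. In Fermi coordinates, the metric of $S$ just outside $\Omega$ has the form $d\rho^2+g_\rho$, with $|\partial_\rho g_\rho|\leq Kg_\rho$ for some constant $K$. We attach to $\Omega$ the end $\partial\Omega\times[0,\infty)$ with the metric $d\rho^2+g_{\chi(\rho)}$. Here $0\leq\chi'\leq 1$, $\chi(\rho)=\rho$ for $\rho\leq\varepsilon$, and $\chi$ is constant for $\rho\geq2\varepsilon$. This gives a complete manifold $\hat\Omega$ that deformation retracts onto $\Omega$.

A unit speed geodesic in the end satisfies $|\ddot\rho|\leq K/2$, and $\ddot\rho=0$ where $\rho\geq2\varepsilon$. We choose $\varepsilon$ so small that $2K\varepsilon<c^2$. Then a geodesic that leaves $\Omega$ with $\dot\rho\geq c$ never returns. Consequently, every nonconstant geodesic segment of $\hat\Omega$ that starts orthogonally from $\partial\Omega$ and ends on $\partial\Omega$ is a chord.

Let $X$ be the Hilbert manifold of $H^1$ paths $[0,1]\to\hat\Omega$ from $M_0$ to $\partial\Omega$, and let $X_0$ be the set of constant paths. The initial point defines a fibration $\pi\colon X\to M_0$ with section $X_0$. Its fiber $Y=\pi^{-1}(x)$ is the homotopy fiber of $\partial\Omega\to\Omega$. The energy $E$ satisfies the Palais--Smale condition on $X$ and on $Y$~\cite{Gr}.

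The nonconstant critical points of $E$ on $Y$ are reversed chords, so their energies are bounded. Thus, $Y$ is homotopy equivalent to a sublevel set of $E$. By the usual approximation with broken geodesics, it has the homotopy type of a finite complex. By Proposition~\ref{prop:fibre}, its reduced rational cohomology is nonzero in exactly one degree $r$. Let $\cal{V}$ be the corresponding local system on $M_0$.

The spectral sequence of $(X,X_0)\to M_0$ has only one nonzero row. Hence, there is an isomorphism of $H^*(M_0;\Q)$-modules
\[
H^{*+r}(X,X_0;\pi^*\cal{V}^*)\cong H^*(M_0;\cal{V}\otimes\cal{V}^*).
\]
Let $u\in H^r(X,X_0;\pi^*\cal{V}^*)$ correspond to the identity of $\cal{V}$, and let $\omega$ generate $H^n(M_0;\Q)$. Taking traces we see that
\begin{equation}\label{eq:cup}
u\smile\pi^*\omega\neq 0.
\end{equation}

Assume now that $(\cal{C},1)$ is oblique. The nonconstant critical points of $E$ on $X$ are the double normals of this sheet. By Proposition~\ref{prop:lengths} they all have the same energy $e>0$. Moreover, some $x\in M_0$ is not the initial point of any of them. So $U=\pi^{-1}(M_0\setminus\{x\})$ is an open neighborhood of the set of these critical points.

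Put $X^a=\{E<a\}$. By the deformation lemma~\cite{Pa}, there is $a\in(0,e)$ such that the identity of $X$ is homotopic, relative to $X_0$, to a map into $X^a\cup U$. There are no critical values in $(0,e)$, and short paths can be contracted into $X_0$. Hence, the inclusion $X^a\to X$ is homotopic, relative to $X_0$, to a map into $X_0$. Thus $u$ comes from the cohomology of the pair $(X,X^a)$. Since $\omega$ vanishes on $M_0\setminus\{x\}$, the class $\pi^*\omega$ comes from the cohomology of $(X,U)$. Their product then comes from the cohomology of $(X,X^a\cup U)$, and so it vanishes in the cohomology of $(X,X_0)$. This contradicts~\eqref{eq:cup}.
\end{proof}

\subsection{The principal curvatures}\label{subsec:curvatures}

Proposition~\ref{prop:orthogonal} alone does not imply that $M$ is isoparametric, since its conclusion also holds for convex hypersurfaces of constant width. We now use that the number of intersections is twice the degree of $P$.

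\begin{proposition}\label{prop:Reiss}
Let $\gamma\in\cal{N}$, and let $\cot\theta$, with $0<\theta<\pi$, be a principal curvature of $M$ at $\gamma(0)$ with respect to $\dot\gamma(0)$. Then
\begin{equation}\label{eq:Reiss}
\sum_{j=0}^{2m-1}\cot\bigl(\theta-t_j(\gamma)\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $e\in\R^{n+2}$ be a unit principal vector for $\cot\theta$. Let $\gamma_s$ be a family of normal geodesics with $\gamma_0=\gamma$ and $\partial_s\gamma_s(0)=e$ at $s=0$. At $s=0$ we have
\[
\partial_s\gamma_s(t)=\frac{\sin(\theta-t)}{\sin\theta}\,e,\qquad\partial_s\dot\gamma_s(t)=-\frac{\cos(\theta-t)}{\sin\theta}\,e.
\]
By Proposition~\ref{prop:orthogonal}, $t_j$ does not depend on $s$, and $\dot\gamma_s(t_j)$ is a unit normal vector of $M$ at $\gamma_s(t_j)$. If $\sin(\theta-t_j)$ vanished, then both derivatives would vanish at $t_j$, which is impossible. So $e$ is a principal vector at $\gamma(t_j)$ with principal curvature $\cot(\theta-t_j)$. Since $\nabla P=F_\gamma'(t_j)\dot\gamma(t_j)$ at that point, we get
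\[
\Hess P_{\gamma(t_j)}(e,e)=-F'_\gamma(t_j)\cot(\theta-t_j).
\]

In terms of Euclidean derivatives, $\Hess P_x(e,e)=D^2P_x(e,e)-DP_x(x)$. By Euler's identity, the trigonometric polynomial
\[
G(t)=\Hess P_{\gamma(t)}(e,e)+mF_\gamma(t)
\]
therefore has degree less than $m$. By Proposition~\ref{prop:real}, the quotient $G/F_\gamma$ tends to zero as $\im t\to\pm\infty$, and its poles are among the $t_j$. The sum of its residues in a period strip must then vanish. These residues are $G(t_j)/F_\gamma'(t_j)=-\cot(\theta-t_j)$.
\end{proof}

The $t_j$ are constant on each component of $\cal{N}$. The left-hand side of~\eqref{eq:Reiss} is strictly decreasing in $\theta$ between its poles, so the equation has finitely many solutions in $(0,\pi)$. By continuity, the principal curvatures are constant on each component of $M$.

Finally, let $M_0$ and $M_1$ be two components of $M$. A shortest segment from $M_0$ to $M_1$ belongs to some sheet. By Proposition~\ref{prop:orthogonal}, all segments of this sheet are double normals of the same length. Hence, $M_1$ is parallel to $M_0$. Thus, $M$ is a finite union of regular level sets of one Cartan--M\"unzner function. In view of \S\ref{subsec:construction}, the Main Theorem follows.

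\section{Singular hypersurfaces}\label{sec:singular}

We first recall why $K^n$ is uniformly distributed. The mass of balls centered on the cone $C^{n+1}$ depends only on the radius. So, for $x\in K^n$ and $s>0$, the integral of $e^{-|y-sx|^2}$ over the cone does not depend on $x$. Expanding in powers of $s$ and using polar coordinates, we see that the moments $\int_{K^n}\langle x,y\rangle^j\,d\cal{H}^n(y)$ do not depend on $x$ either.

\subsection{Construction}

The examples $M_k$ are obtained by transplanting $K^{4k-1}$ from $S^{4k}$ to $S^{8k-1}$.

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Define $u\colon S^{8k-1}\to\HH=\R^4$ by $u(a,b)=2\sum_ia_i\bar b_i$, and let $u_4$ be the real part. Then $M_k=\{q\circ u=0\}$. For $\epsilon\in\HH$ we have $\langle u(x),\epsilon\rangle=\langle T_\epsilon x,x\rangle$, where $T_\epsilon(a,b)=(\epsilon b,\bar\epsilon a)$. The map $T_\epsilon$ is symmetric and traceless, and $T_\epsilon^2=|\epsilon|^2\,\mathrm{Id}$. Let $v\colon S^{4k}\to\R^4$ be given by the first four coordinates. Then
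\begin{align*}
\langle\nabla u_i,\nabla u_j\rangle&=4(\delta_{ij}-u_iu_j),&\Delta u_i&=-16k\,u_i,\\
\langle\nabla v_i,\nabla v_j\rangle&=\delta_{ij}-v_iv_j,&\Delta v_i&=-4k\,v_i.
\end{align*}

Hence, there is an operator $L$ on the polynomials on $\R^4$, which does not raise degrees, such that
\[
\Delta(h\circ v)=(Lh)\circ v,\qquad\Delta(h\circ u)=4(Lh)\circ u.
\]
The image of $v$ is the closed unit ball, so $h\mapsto h\circ v$ is injective. Therefore $L$ is diagonalizable, its eigenspaces are finite-dimensional, and its kernel consists of the constants. It follows that $h\circ u$ and $h\circ v$ have the same mean value for every polynomial $h$. Thus, $h\circ v\mapsto h\circ u$ extends to an isometry, for the normalized volume measures, between the spaces of $L^2$ functions of $v$ and of $u$. This isometry commutes with the decompositions into spherical harmonics, up to a doubling of the degree.

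We have $|\nabla(q\circ v)|=\varrho\circ v$ and $|\nabla(q\circ u)|=2\varrho\circ u$, where $\varrho(w)^2=4(|w|^2-q(w)^2)$. Let $\psi_\varepsilon$ be equal to $\varrho/2\varepsilon$ on $\{|q|<\varepsilon\}$, and to zero elsewhere. By the coarea formula, the area measures of $K^{4k-1}$ and $M_k$ are the weak limits of $\psi_\varepsilon(v)\,d\mathrm{vol}$ and $2\psi_\varepsilon(u)\,d\mathrm{vol}$, respectively. The singular sets $\{v=0\}$ and $\{u=0\}$ do not contribute to these limits. Indeed, $v$ and $u$ are submersions there, and the level sets of $q$ have area $O(\delta^3)$ in the ball of radius $\delta$ of $\R^4$.

Consequently, each nonzero harmonic component of the area measure of $M_k$ is a multiple of some $h\circ u$, where $h\circ v$ is a harmonic component of the area measure of $K^{4k-1}$. By~\eqref{eq:criterion}, $h$ is constant on the intersection of $\{q=0\}$ with the closed unit ball. As $|u|\leq 1$, the function $h\circ u$ is constant on $M_k$. By~\eqref{eq:criterion} again, $M_k$ is uniformly distributed.

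The singular set of $M_k$ is $\{u=0\}$. It contains the spheres $\{a=0\}$ and $\{b=0\}$, and so it spans $\R^{8k}$. The singular set of $K^{8k-2}$ lies in a subspace of codimension four. Hence, the two hypersurfaces are not congruent.
\end{proof}

\subsection{Great circles through a singular point}

Proposition~\ref{prop:real} has a strong consequence at singular points, in any dimension.

\begin{proposition}\label{prop:circles}
Let $x_0$ be a singular point of a uniformly distributed hypersurface $M$, and take coordinates of $T_{x_0}S$ as in Proposition~\ref{prop:singular}. Let $\xi\in\R^4\times\{0\}$ be a unit vector with $q(\xi)=0$. Then the great circle through $x_0$ tangent to $\xi$ is contained in $M$.
\end{proposition}

\begin{proof}
We normalize $P$ so that $\Hess P(x_0)=q$. Let $w$ be obtained from $\xi$ by changing the sign of the fourth coordinate. Then $q(w)=0$, and the gradient of $q$ at $w$ is $2\xi$. Apply the implicit function theorem to $s^{-2}P(\exp_{x_0}(sw'))$, for $w'$ near $w$. This gives an analytic curve $y(s)$ in $M$ with $y(0)=x_0$ and $y'(0)=w$.

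We have $\nabla P(y(s))=s\,c(s)\,\xi(s)$, where $c>0$ is analytic and $\xi(s)$ is an analytic unit vector field with $\xi(0)=\xi$. Write
\[
P\bigl(\cos t\,y(s)+\sin t\,\xi(s)\bigr)=t\,G(s,t),
\]
with $G$ analytic. Then $G(s,0)=s\,c(s)$ and $\partial_tG(0,0)=\frac12q(\xi)=0$. So, near the origin of $\C^2$, the zero set of $G$ is a graph $s=\psi(t)$ with $\psi(0)=\psi'(0)=0$.

If $\psi\not\equiv 0$, then for small real $s\neq0$ of a suitable sign the equation $\psi(t)=s$ has a nonreal solution. This contradicts Proposition~\ref{prop:real} at the regular point $y(s)$. Hence $\psi\equiv 0$, which means that $G(0,\cdot\,)\equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
If $M$ has no singular points, the Main Theorem applies. Otherwise $n=3$ by Proposition~\ref{prop:singular}. By Proposition~\ref{prop:circles}, $M$ then contains a set $K$ congruent to $K^3$, with a singular point $x_0$.

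Let $\mu'$ be the restriction of $\mu$ to $M\setminus K$, and assume that $\mu'\neq 0$. Since both $M$ and $K$ are uniformly distributed, $\mu'(B(x,r))$ does not depend on $x\in K$. Thus, all points of $K$ are at the same distance $\delta$ from the support of $\mu'$. Near a point that is regular for both $M$ and $K$, the two sets coincide. Hence $\delta>0$.

Let $z$ be a point of the support of $\mu'$ at distance $\delta$ from $x_0$. The open ball $B(z,\delta)$ is disjoint from $K$ and has $x_0$ on its boundary. This is impossible, since the tangent cone $C^3$ of $K$ at $x_0$ is not contained in a closed half-space. Therefore $\mu'=0$ and $M=K$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Euclidean spaces}

Let $\mu$ be a uniformly distributed measure on $\R^{n+2}$ with compact support $M$ and barycenter $o$. The integral $\int|x-y|^2\,d\mu(y)$ is constant on $M$, and hence so is $|x-o|$. This is Christensen's observation that $M$ lies in a sphere. Euclidean balls centered on that sphere intersect it in geodesic balls, so the Euclidean and spherical notions of uniform distribution agree. Corollary~\ref{cor:Euclidean} now follows from the Main Theorem.

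To prove Corollary~\ref{cor:R4}, note that all the sets listed there are homogeneous, and hence uniformly distributed. Conversely, let $M\subset\R^4$ be compact, connected and uniformly distributed. Unless $M$ is a point, we may assume that $M\subset S^3$. If $\dim M=1$, then $M$ is a closed curve with constant curvatures by~\cite{LP}. If $\dim M=2$, then Theorem~\ref{th:low} shows that $M$ is an isoparametric surface of $S^3$, that is, a round sphere or a product of two circles. If $\dim M=3$, then $M=S^3$, because $M$ is algebraic by the first part of the proof of Proposition~\ref{prop:algebraic}.

\subsection{Projective spaces}

We finally prove Corollary~\ref{cor:projective}. Let $\bar M$ be a complex or quaternionic projective space, and let $\pi\colon S\to\bar M$ be the Hopf map. Since $\bar M$ is two-point homogeneous, the reproducing kernels of the eigenspaces of its Laplacian are functions of the distance. They span a dense subspace of the continuous functions of the distance. So~\eqref{eq:criterion} also holds in $\bar M$, with the eigenspace components of a measure in place of the $\mu_k$.

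Let $M\subset\bar M$ be a smooth compact connected embedded hypersurface. The map $\pi$ is a Riemannian submersion whose fibers are great spheres. Thus $\pi^{-1}(M)$ is connected. Moreover, the harmonic components of its area measure are, up to a constant factor, the pullbacks of the eigenspace components of the area measure of $M$. Hence, $M$ is uniformly distributed if and only if $\pi^{-1}(M)$ is. By the Main Theorem, this happens precisely when $\pi^{-1}(M)$ is isoparametric.

Taking preimages under $\pi$ preserves parallel hypersurfaces and the trace of the shape operator. In the sphere, the two definitions of isoparametric hypersurface agree by Cartan's theorem~\cite[Chapter~3]{CR}. Therefore, $\pi^{-1}(M)$ is isoparametric if and only if $M$ is, and Corollary~\ref{cor:projective} follows.

\end{document}
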